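\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conj}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QZ}{\Q_{p}/\Z_{p}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ind}{\mathrm{ind}}

\numberwithin{equation}{section}

\title[Self-detecting modules and multiplicity-free holonomy]{Self-detecting modules and the \\ multiplicity-free holonomy conjecture}
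\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group. Szczepa\'nski has conjectured that $G$ is the holonomy group of a closed flat manifold whose rational holonomy representation is multiplicity-free. We prove this for all split metabelian groups, for all soluble groups with abelian Sylow subgroups, and for a large class of nilpotent groups of class two. We also show that the property passes to many split extensions with abelian kernel, including wreath products. The general case remains open.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be the fundamental group of a closed flat Riemannian manifold. By the theorems of Bieberbach, $\Gamma$ is torsion-free and fits into an exact sequence
\[
0 \longrightarrow L \longrightarrow \Gamma \longrightarrow G \longrightarrow 1,
\]
where $G$ is finite and $L$ is a faithful $\Z[G]$-lattice. Conversely, every torsion-free extension of this kind comes from a closed flat manifold. One calls $\Gamma$ a Bieberbach group, $G$ its holonomy group and $\Q \otimes L$ its rational holonomy representation. Auslander and Kuranishi \cite{AK} showed that every finite group is a holonomy group. Their construction uses relation modules, in which the simple $\Q[G]$-modules usually occur many times. The following conjecture, recorded as \cite[Conjecture 1]{Sz06}, predicts that all repetition can be avoided.

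\begin{conj}[Szczepa\'nski]\label{conj:main}
Every finite group $G$ is the holonomy group of a Bieberbach group whose rational holonomy representation is a direct sum of pairwise non-isomorphic simple $\Q[G]$-modules.
\end{conj}

The conjecture is closely tied to the symmetries of flat manifolds. By \cite{Sz96}, the group $\Out(\Gamma)$ is finite if and only if $\Q \otimes L$ is multiplicity-free and each of its simple summands remains simple over $\R$. Hiss and Szczepa\'nski \cite{HS95} studied the holonomy groups of such $\Gamma$, and their classification is \cite[Problem 5]{Sz06}. There are also limits on how few constituents can be used. If $G \neq 1$ then $\Q \otimes L$ is never simple \cite{HS91}, and Lutowski \cite{Lu} has shown that it always has two non-isomorphic simple summands.

We do not settle Conjecture \ref{conj:main} in general. Our main result is that it holds for each of the following classes of finite groups:
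\begin{enumerate}
\item soluble groups whose Sylow subgroups are abelian (Theorem \ref{thm:abelian-sylow});
\item semidirect products of two abelian groups (Theorem \ref{thm:metabelian});
\item $p$-groups $P$ of class two such that the exponent of $P'$ divides every invariant of $P/P'$ (Theorem \ref{thm:class-two}).
\end{enumerate}
The third class contains every $p$-group of class two whose commutator subgroup is elementary abelian or whose abelianisation is homocyclic. We further show that the conjecture passes from an arbitrary finite group $H$ to $A \rtimes H$ for many $H$-modules $A$ (Theorem \ref{thm:extension}). This covers wreath products with abelian base, and it yields the conjecture for the triangular and unitriangular groups over all finite fields. As an application, every group of class two and exponent $3$ or $4$ is the holonomy group of a Bieberbach group with finite outer automorphism group (Corollary \ref{cor:finite-out}). To our knowledge, none of these statements was previously known in this generality.

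As is usual in the subject (see \cite{Pl} and \cite{HS91}), we work one prime at a time. The task at $p$ is to find a cohomology class that is non-zero on every subgroup of order $p$, while using each simple module at most once. For a split extension $A \rtimes H$ with $A$ abelian, we reserve the representations that are trivial on $A$ for the quotient $H$, and try to deal with the elements of $A$ using only the remaining ones. We call $A$ `self-detecting' if this can be done with a representation in which each non-trivial character of $A$ occurs at most once. The conjecture for $H$ then implies the conjecture for $A \rtimes H$, and no knowledge of the representations of $H$ is needed. We give criteria for a module to be self-detecting in terms of the action of $H$ on flags of subspaces. Groups of class two need not split over a suitable abelian subgroup, and for these we pass to a central cover and use linear characters only.

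In \S \ref{sec:local} we set up the local form of the conjecture. Self-detecting modules are introduced and constructed in \S \ref{sec:self-detecting}. The main theorems are proved in \S \ref{sec:conjecture}, which ends with an account of what our methods leave open.

\subsection*{Notation and conventions}
Groups act on the left, and $[x,y]=xyx^{-1}y^{-1}$. The letter $p$ denotes a prime, which may be $2$. We identify $\F_{p}$ with the subgroup of order $p$ of $\QZ$, and we identify $\QZ$ with the group of $p$-power roots of unity in $\Q_{p}^{c}$. The following symbols are used throughout.

\medskip

\begin{tabular}{ll}
$\Q_{p}^{c}$ & an algebraic closure of $\Q_{p}$\\
$G'$ & the commutator subgroup of a group $G$\\
$O_{p'}(G)$ & the largest normal subgroup of $G$ of order prime to $p$\\
$\mathcal{R}_{G}$ & the direct sum of one copy of each simple $\Q[G]$-module\\
$A_{p}$, $A_{p'}$ & the $p$-part and the prime-to-$p$ part of a finite abelian group $A$\\
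$A[p]$ & the subgroup of elements of $A$ killed by $p$\\
$\widehat{A}$ & the character group $\Hom(A,\QZ)$ of a finite abelian $p$-group $A$
\end{tabular}

\section{The local form of the conjecture}\label{sec:local}

The ideas of this section are standard. We include proofs because we need the statements in a particular form.

\subsection{Tori and detectors}
Let $G$ be a finite group and fix a prime $p$. By a \emph{$G$-torus} we mean a $\Z_{p}[G]$-module $T$ whose underlying group is isomorphic to $(\QZ)^{n}$ for some $n \geq 0$. Equivalently, $T=V/L$, where $V=V(T)$ is a finite-dimensional $\Q_{p}[G]$-module and $L$ is a $G$-stable lattice in $V$. For each subgroup $K$ of $G$ there is an isomorphism $H^{1}(K,T) \simeq H^{2}(K,L)$, and these isomorphisms commute with restriction. A $1$-cocycle $c: G \rightarrow T$ is the same thing as an action of $G$ on $T$ by the affine maps $x \mapsto gx+c(g)$.

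\begin{definition}
A \emph{detector} for $G$ is a pair $(T,\alpha)$, where $T$ is a $G$-torus and $\alpha \in H^{1}(G,T)$. It \emph{detects} an element $z \in G$ of order $p$ if $\res^{G}_{\langle z \rangle} \alpha \neq 0$.
\end{definition}

The set of detected elements is closed under conjugation.

\begin{lemma}\label{lem:operations}
Let $z \in G$ have order $p$.
\begin{enumerate}
\item Let $\alpha$ be represented by a cocycle $c: G \rightarrow T$. If $z$ acts trivially on $T$ and $c(z) \neq 0$, then $(T,\alpha)$ detects $z$.
\item A direct sum of detectors detects $z$ if one of the summands does.
\item Let $N \unlhd G$ and $z \notin N$. If a detector for $G/N$ detects $zN$, then its inflation detects $z$.
\item Let $(T,\alpha)$ be a detector for a subgroup $K$. Then there is a detector for $G$ with torus $\ind_{K}^{G} T$ that detects every element of $K$ detected by $(T,\alpha)$.
\end{enumerate}
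\end{lemma}

\begin{proof}
The restriction of $\alpha$ to $\langle z \rangle$ vanishes if and only if $c(z) \in (z-1)T$. This gives the first three claims. For the last, Shapiro's lemma provides a class in $H^{1}(G,\ind_{K}^{G}T)$ whose restriction to $K$ maps to $\alpha$ under the $K$-equivariant projection $\ind_{K}^{G} T \rightarrow T$.
\end{proof}

\subsection{Reduction to a single prime}

\begin{definition}
A $\Q_{p}[G]$-module is \emph{thin} if it embeds in $\Q_{p} \otimes \mathcal{R}_{G}$. A \emph{$p$-solution} for $G$ is a detector $(T,\alpha)$ such that $V(T)$ is thin and every element of order $p$ is detected.
\end{definition}

\begin{remark}\label{rmk:thin}
Every simple $\Q_{p}[G]$-module occurs in $\Q_{p} \otimes \Q[G]$, and hence in $\Q_{p} \otimes \mathcal{R}_{G}$. Thus multiplicity-free modules are thin. In particular, a module is thin if its restriction to some subgroup is multiplicity-free over $\Q_{p}^{c}$. A direct sum of two thin modules with no common simple constituent is thin. Finally, if $N \unlhd G$, then a $\Q_{p}[G/N]$-module is thin if and only if its inflation to $G$ is thin.
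\end{remark}

\begin{prop}\label{prop:local-global}
Conjecture \ref{conj:main} holds for $G$ if and only if $G$ has a $p$-solution for every prime $p$. In this case the rational holonomy representation can be taken to be $\mathcal{R}_{G}$.
\end{prop}

\begin{proof}
An extension of $G$ by a $\Z[G]$-lattice $L$ is torsion-free if and only if its class in $H^{2}(G,L)$ is non-zero on every subgroup of prime order (see \cite[Chapter III]{Ch}). Moreover, for each subgroup $K$ we have
\begin{equation}\label{eq:primary}
H^{2}(K,L) = \bigoplus_{p} H^{2}(K,\Z_{p} \otimes L).
\end{equation}
Hence a Bieberbach group as in the conjecture gives a $p$-solution for every $p$.

Conversely, let $(V_{p}/L_{p},\alpha_{p})$ be a $p$-solution for each $p$ dividing $|G|$. Write $\Q_{p} \otimes \mathcal{R}_{G} = V_{p} \oplus V_{p}'$ and choose a $G$-stable lattice $L_{p}'$ in $V_{p}'$. A lattice in a rational vector space may be altered arbitrarily at finitely many primes. So there is a $G$-stable lattice $L$ in $\mathcal{R}_{G}$ with $\Z_{p} \otimes L = L_{p} \oplus L_{p}'$ for all $p$ dividing $|G|$. By \eqref{eq:primary}, the classes $(\alpha_{p},0)$ define a torsion-free extension of $G$ by $L$. As $\mathcal{R}_{G}$ is faithful, this is a Bieberbach group with holonomy group $G$.
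\end{proof}

\begin{prop}\label{prop:change-of-group}
Let $K$ be a normal subgroup of $G$.
\begin{enumerate}
\item If $p \nmid |K|$ and $G/K$ has a $p$-solution, then so does $G$.
\item If $K$ is a $p$-group and $G$ has a $p$-solution $(T,\alpha)$ such that $K$ acts trivially on $T$, then $G/K$ has a $p$-solution.
\end{enumerate}
\end{prop}

\begin{proof}
The first claim follows by inflation. For the second, write $T=V/L$, let $c$ represent $\alpha$, and put
\[
\Gamma := \{ (v,g) \in V \rtimes G \mid v+L = c(g) \}.
\]
This is a subgroup of $V \rtimes G$ that surjects onto $G$. Suppose that $(v,z) \in \Gamma$ has order $p$. Then $z$ has order $p$ and $(1+z+\cdots+z^{p-1})v=0$. Hence $v \in (z-1)V$ and $c(z) \in (z-1)T$, which is impossible because $z$ is detected. Thus $\Gamma$ has no element of order $p$.

Since $K$ acts trivially on $V$, its preimage $\Gamma_{K}$ in $\Gamma$ lies in the direct product $V \times K$. The kernel of the projection $\Gamma_{K} \rightarrow V$ is a finite $p$-group and is therefore trivial. The image $L'$ contains $L$ with finite index, so it is a lattice in $V$, and conjugation in $\Gamma$ induces the given action of $G$ on $L'$. Thus $\Gamma$ is an extension of $G/K$ by $L'$ that splits over no subgroup of order $p$. Its class is a $p$-solution for $G/K$ with torus $V/L'$.
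\end{proof}

\section{Self-detecting modules}\label{sec:self-detecting}

Throughout this section, $H$ is an arbitrary finite group and $A$ is a finite abelian $p$-group on which $H$ acts. We write $A$ additively.

\subsection{Definition and first properties}
Let $T$ be a torus for a group containing $A$, and let $X \subseteq \widehat{A}$. We say that $T$ \emph{has $A$-support $X$} if the restriction of $\Q_{p}^{c} \otimes V(T)$ to $A$ is the sum of the characters in $X$, each occurring exactly once. By Remark \ref{rmk:thin}, $V(T)$ is then thin. We use the same terminology for detectors.

\begin{definition}
The $H$-module $A$ is \emph{self-detecting} if there is a detector for $A \rtimes H$ that has $A$-support $X$ for some $X \subseteq \widehat{A} \setminus \{0\}$ and that detects every non-zero element of $A[p]$.
\end{definition}

Let $B$ be a submodule of $A$ and let $T$ be a $(B \rtimes H)$-torus with $B$-support $Y$. By Mackey's formula, the restriction of $\ind_{B \rtimes H}^{A \rtimes H} T$ to $A$ is $\ind_{B}^{A} T$. Hence the induced torus has $A$-support
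\begin{equation}\label{eq:induced-support}
\{ \lambda \in \widehat{A} \mid \lambda|_{B} \in Y \}.
\end{equation}

\begin{lemma}\label{lem:permanence}
The module $A$ is self-detecting in each of the following cases:
\begin{enumerate}
\item $A[p]$ is self-detecting;
\item $A$ has a submodule $B$ such that $B$ and $A/B$ are self-detecting.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case, induce from $A[p] \rtimes H$ and use \eqref{eq:induced-support}. In the second, take the direct sum of a detector induced from $B \rtimes H$ and a detector inflated from $(A/B) \rtimes H$. By Lemma \ref{lem:operations}, the first detects the elements of order $p$ in $B$ and the second detects those in $A \setminus B$. The characters in the first support are non-trivial on $B$ and those in the second are trivial on $B$, so the supports are disjoint. Neither contains $0$.
\end{proof}

\subsection{The detector attached to a flag}
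In this subsection, $N$ is a finite $\F_{p}[H]$-module. When $H$ is trivial, the next lemma gives the familiar building block for flat manifolds with elementary abelian holonomy and first Betti number zero (compare \cite{HiSa}). What we need is that the construction can be made equivariant, even when the flag does not split.

\begin{lemma}\label{lem:flag}
Let $W' \subset W \subset N$ be submodules with $[N:W]=[W:W']=p$. Then there is a detector for $N \rtimes H$ that detects every element of $W \setminus W'$ and whose $N$-support is the set of characters with kernel $W$.
\end{lemma}

\begin{proof}
By inflation we may assume that $W'=0$. The group $G := N \rtimes H$ acts on the sets $N$ and $N/W$ by the affine maps $(n,h)x = n+hx$. It acts on functions on these sets by $(gf)(x)=f(g^{-1}x)$.

Suppose that $p$ is odd. Let $T_{0}$ be the torus of functions $N/W \rightarrow \QZ$ whose values sum to zero. It has the required support. As $p$ is odd, $T_{0}$ contains all affine functions $N/W \rightarrow \F_{p}$. Let $\chi : G \rightarrow H \rightarrow \Z_{p}^{\times}$ be the Teichm\"uller lift of the character by which $H$ acts on $W$, and let $T$ be the twist of $T_{0}$ by $\chi$. Choose a linear form $\mu$ on $N$ that is non-zero on $W$, and put
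\[
c(g) := \chi(g) \, (g\mu) - \mu .
\]
This is an affine function on $N$. For $g=(n,h)$, its linear part sends $w \in W$ to $\chi(h)\mu(h^{-1}w)-\mu(w)=0$. Thus $c(g)$ is an affine function on $N/W$ and so lies in $T$. The defining formula shows that $c$ is a cocycle. An element $w \in W$ acts trivially on $T$, and $c(w)$ is the constant function $-\mu(w)$. Hence $w$ is detected if $w \neq 0$.

Now suppose that $p=2$. Label the four points of $N$ by the elements of $\frac{1}{4}\Z/\Z$ in such a way that the cosets of $W$ are $\{0,\frac{1}{2}\}$ and $\{\frac{1}{4},\frac{3}{4}\}$. The permutations preserving this partition are the eight distinct maps $x \mapsto \pm x + a$ with $a \in \frac{1}{4}\Z/\Z$. The same formulae define affine maps of $T := \Q_{2}/\Z_{2}$, so we obtain an affine action of $G$ on $T$, and hence a detector. The non-zero element of $W$ acts as $x \mapsto x+\frac{1}{2}$ and is detected. An element of $N \setminus W$ acts as an involution that interchanges the two cosets. Such a map is not a translation, so its linear part is $-1$. Thus $T$ has the required support.
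\end{proof}

\begin{prop}\label{prop:families}
Let $\mathcal{W}$ be an $H$-stable set of hyperplanes of $N$. Suppose that for each $W \in \mathcal{W}$ we are given a hyperplane $W'$ of $W$, and that $(hW)'=hW'$ for all $h \in H$. Then there is a detector for $N \rtimes H$ that has $N$-support $\{ \lambda \mid \ker \lambda \in \mathcal{W} \}$ and that detects every element of $\bigcup_{W \in \mathcal{W}} (W \setminus W')$. In particular, $N$ is self-detecting if this union is $N \setminus \{0\}$.
\end{prop}

\begin{proof}
Choose one $W$ from each $H$-orbit and let $H_{W}$ be its stabiliser. Then $H_{W}$ also stabilises $W'$, so Lemma \ref{lem:flag} gives a detector for $N \rtimes H_{W}$. Induce it to $N \rtimes H$. The result detects all conjugates of the elements of $W \setminus W'$. By Mackey's formula, its restriction to $N$ consists of the characters with kernel $hW$ for $h \in H/H_{W}$, each occurring once. Now take the direct sum over the orbits.
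\end{proof}

\subsection{Criteria for a module to be self-detecting}

\begin{theorem}\label{thm:criteria}
Suppose that $A[p]$ has a filtration by submodules in which each factor $N$ has dimension at least two and satisfies one of the following conditions:
\begin{enumerate}
\item $N$ has dimension two;
\item every composition factor of $N$ has dimension one;
\item every element of $H$ that has an eigenvector in $N$ acts on $N$ as a scalar;
\item $N$ is a permutation module.
\end{enumerate}
Then $A$ is self-detecting.
\end{theorem}

\begin{remark}\label{rmk:field}
The third condition holds if $N$ is the additive group of a finite field and $H$ acts through its multiplicative group. By Schur's lemma, this is the case if $N$ is simple and $H$ acts through an abelian quotient.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:criteria}]
By Lemma \ref{lem:permanence}, it suffices to show that a module $N$ of dimension $n \geq 2$ satisfying one of the four conditions is self-detecting.

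In the first case, apply Proposition \ref{prop:families} to the set of all lines $W$, with $W'=0$.

In the second case, choose a composition series $N=N_{0} \supset N_{1} \supset \cdots \supset N_{n}=0$. For $1 \leq i \leq n-1$, apply Lemma \ref{lem:flag} to $N_{i+1} \subset N_{i} \subset N_{i-1}$ and induce from $N_{i-1} \rtimes H$ to $N \rtimes H$. The resulting detector detects $N_{i} \setminus N_{i+1}$. By \eqref{eq:induced-support}, its support consists of the characters that are trivial on $N_{i}$ but not on $N_{i-1}$. These supports are pairwise disjoint, and no character that is non-trivial on $N_{n-1}$ has yet been used.

It remains to detect $N \setminus N_{1}$. Let $\mathcal{W}$ be the set of hyperplanes not containing the line $N_{n-1}$. Since $n \geq 2$ we have $N_{1} \notin \mathcal{W}$, so $W' := W \cap N_{1}$ is a hyperplane of $W$ for each $W \in \mathcal{W}$. If $z \notin N_{1}$ then $z \notin N_{n-1}$, so $z$ lies in some $W \in \mathcal{W}$, and then $z \in W \setminus W'$. Proposition \ref{prop:families} therefore gives a detector for these elements, and its support consists of the characters that are non-trivial on $N_{n-1}$. The direct sum of our $n$ detectors has the required properties.

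In the third case, let $\overline{H}$ be the quotient of $H$ by the subgroup of elements that act as scalars. An element that stabilises a line or a hyperplane has an eigenvalue in $\F_{p}$. Hence $\overline{H}$ acts freely on the set of lines and on the set of hyperplanes. The incidence graph between lines and hyperplanes is regular of positive degree. So the lines in any $k$ orbits are incident with at least $k|\overline{H}|$ hyperplanes, and therefore with at least $k$ orbits of hyperplanes. By Hall's marriage theorem, we can choose a line $\ell$ in each orbit of lines and a hyperplane $W_{\ell} \supseteq \ell$, in such a way that the $W_{\ell}$ lie in distinct orbits. Let $W_{\ell}'$ be a complement to $\ell$ in $W_{\ell}$, and put $(hW_{\ell})' := hW_{\ell}'$. This is well defined because $\overline{H}$ acts freely. Every non-zero vector lies in some $h\ell$, and hence in $hW_{\ell} \setminus hW_{\ell}'$, so Proposition \ref{prop:families} applies.

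In the last case, write $N=\F_{p}^{\Omega}$, where $H$ permutes the set $\Omega$. For distinct $i,j \in \Omega$ and $a,b \in \F_{p}^{\times}$, consider the flag
\[
W = \{ z \mid az_{i}+bz_{j}=0 \}, \qquad W' = \{ z \mid z_{i}=z_{j}=0 \}.
\]
For $j \in \Omega$, consider also the flag
\[
W = \{ z \mid z_{j}=0 \}, \qquad W' = \Big\{ z \in W \Bigm| \sum_{i \in \Omega} z_{i}=0 \Big\}.
\]
In this family $W'$ is determined by $W$, and the family is $H$-stable. A vector with two non-zero coordinates lies in $W \setminus W'$ for a flag of the first kind. A vector with exactly one non-zero coordinate does so for a flag of the second kind. Proposition \ref{prop:families} applies once more.
\end{proof}

\begin{example}\label{ex:non-cyclic}
Take $H=1$. By the second condition of Theorem \ref{thm:criteria}, a non-cyclic abelian $p$-group has a $p$-solution that does not involve the trivial character.
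\end{example}

\section{The multiplicity-free holonomy conjecture}\label{sec:conjecture}

\subsection{Split extensions with abelian kernel}

\begin{theorem}\label{thm:extension}
Let $H$ be a finite group acting on a finite abelian group $A$.
\begin{enumerate}
\item If $A_{p}$ is self-detecting and $H$ has a $p$-solution, then $A \rtimes H$ has a $p$-solution.
\item If $A_{p}$ is self-detecting for every $p$ and Conjecture \ref{conj:main} holds for $H$, then it holds for $A \rtimes H$.
\end{enumerate}
\end{theorem}

\begin{proof}
The second claim follows from the first and Proposition \ref{prop:local-global}. For the first, we may assume that $A=A_{p}$ by Proposition \ref{prop:change-of-group}. Take the direct sum of the inflation of a $p$-solution for $H$ and a detector exhibiting $A$ as self-detecting. The first summand detects the elements of order $p$ outside $A$, and the second detects those inside $A$. Both representations are thin. They have no common constituent, because $A$ acts trivially on the first and has no non-zero fixed vector in the second. Hence their sum is thin.
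\end{proof}

\begin{corollary}\label{cor:wreath}
Let $H$ be a finite group for which Conjecture \ref{conj:main} holds, and let $\Omega$ be a finite $H$-set with at least two elements. Then the conjecture holds for $C \wr_{\Omega} H = C^{\Omega} \rtimes H$ for every finite abelian group $C$.
\end{corollary}

\begin{proof}
For each $p$, the module $C^{\Omega}[p]$ is either zero or a permutation module of dimension at least two. Apply Theorems \ref{thm:criteria} and \ref{thm:extension}.
\end{proof}

\subsection{Groups with abelian Sylow subgroups}
For coprime actions we can treat all modules, at the cost of using some representations of the complement. The idea is to let the characters of each indecomposable summand detect the next summand of the same type.

\begin{theorem}\label{thm:abelian-sylow}
Every finite $p$-soluble group with abelian Sylow $p$-subgroups has a $p$-solution. Hence Conjecture \ref{conj:main} holds for every finite soluble group whose Sylow subgroups are all abelian.
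\end{theorem}

\begin{proof}
The second claim follows from the first and Proposition \ref{prop:local-global}. Let $G$ be $p$-soluble with an abelian Sylow $p$-subgroup $P$. By Proposition \ref{prop:change-of-group} we may assume that $O_{p'}(G)=1$. The largest normal $p$-subgroup of $G$ then contains its own centraliser \cite[Lemma 1.2.3]{HH}, and so equals $P$. By the Schur--Zassenhaus theorem, $G=P \rtimes E$ with $p \nmid |E|$.

The ring $\Z_{p}[E]$ is a product of matrix rings over unramified extensions of $\Z_{p}$. Hence $P$ is a direct sum of modules $\Lambda/p^{a}\Lambda$, where $\Lambda$ is an indecomposable $\Z_{p}[E]$-lattice. Moreover, $\Q_{p} \otimes \Lambda$ is simple and determines $\Lambda$. Fix such a decomposition. For a given $\Lambda$ that occurs, let $P_{1},\ldots,P_{m}$ be the corresponding summands, arranged in order of non-increasing exponent. Then $P_{i}$ embeds $E$-equivariantly in $P_{i-1}$ for $i \geq 2$.

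Put $T_{1} := \Lambda \otimes \QZ$, with $P$ acting trivially. For $2 \leq i \leq m$, let $I_{i}$ be the augmentation ideal of $\Z_{p}[P_{i-1}]$, and put $T_{i} := (\Q_{p} \otimes I_{i})/I_{i}^{2}$. Here $G$ acts through $P_{i-1} \rtimes E$, with $P_{i-1}$ acting by multiplication and $E$ by conjugation. The submodule $I_{i}/I_{i}^{2}$ of $T_{i}$ is fixed by $P$ and is isomorphic to $P_{i-1}$ as an $E$-module. So for each $i \geq 1$ there is an $E$-equivariant embedding $\iota_{i}$ of $P_{i}$ into the $P$-fixed points of $T_{i}$. Writing $x_{i}$ for the component of $x \in P$ in $P_{i}$, we obtain a cocycle
\[
c_{i} : G \longrightarrow T_{i}, \qquad (x,e) \longmapsto \iota_{i}(x_{i}).
\]
Take the direct sum of these detectors over all $\Lambda$ and all $i$.

An element $z$ of order $p$ lies in $P$. Choose $\Lambda$ such that one of the corresponding components of $z$ is non-zero, and let $i$ be minimal with $z_{i} \neq 0$. Then $z$ acts trivially on $T_{i}$ and $c_{i}(z) \neq 0$, so $z$ is detected.

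The modules $V(T_{1})$ for the various $\Lambda$ are simple, pairwise non-isomorphic and trivial on $P$. For $i \geq 2$, the $P$-support of $T_{i}$ consists of the non-trivial characters that factor through the projection onto $P_{i-1}$. These sets are pairwise disjoint as $\Lambda$ and $i$ vary. Hence the direct sum is multiplicity-free.
\end{proof}

\subsection{Split metabelian groups}

\begin{theorem}\label{thm:metabelian}
Let $A$ and $Q$ be finite abelian groups. Then Conjecture \ref{conj:main} holds for every semidirect product $G = A \rtimes Q$.
\end{theorem}

\begin{proof}
Fix $p$. We must find a $p$-solution, and by Proposition \ref{prop:change-of-group} we may assume that $A$ is a $p$-group. Since $\Z_{p}[Q]$ is a product of commutative local rings, we have $A=A_{1} \oplus A_{2}$, where the composition factors of $A_{1}$ have dimension one and those of $A_{2}$ have dimension at least two. By Theorem \ref{thm:criteria} and Remark \ref{rmk:field}, $A_{2}$ is a self-detecting module for $A_{1} \rtimes Q$. So Theorem \ref{thm:extension} allows us to assume that $A=A_{1}$. If $A$ is zero or non-cyclic, then it is self-detecting. As $Q$ has a $p$-solution by Theorem \ref{thm:abelian-sylow}, we are then done by Theorem \ref{thm:extension}.

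Suppose from now on that $A$ is cyclic and non-zero. Let $\chi: Q \rightarrow \Z_{p}^{\times}$ be the Teichm\"uller lift of the character by which $Q$ acts on $A[p]$. Let $\theta : Q \rightarrow \Z_{p}^{\times}$ be any character congruent to $\chi$ modulo $p$. Then $A[p]$ embeds equivariantly in the twist $(\QZ)(\theta)$, and $(a,q) \mapsto a$ is a cocycle on $A[p] \rtimes Q$ with values in this torus. Its induction to $G$ detects the non-zero elements of $A[p]$. By \eqref{eq:induced-support} the induced representation is multiplicity-free, and its only constituent that is trivial on $A$ is $\theta$. It therefore suffices to choose $\theta$ together with a $p$-solution for $Q$ that does not involve $\theta$.

If $Q_{p}$ is trivial, take $\theta=\chi$ and the zero detector. If $Q_{p}$ is non-cyclic, take $\theta=\chi$, which is trivial on $Q_{p}$, and inflate the solution of Example \ref{ex:non-cyclic} from $Q_{p}$ to $Q$. If $Q_{p}$ is cyclic and non-trivial, then a homomorphism $Q \rightarrow \QZ$ that is injective on $Q_{p}$ is a $p$-solution involving only the trivial character. This suffices whenever we can take $\theta \neq 1$. We can do so if $\chi \neq 1$, and also if $p=2$, when we take $\theta$ of order two.

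In the remaining case, $p$ is odd, $\chi=1$, and $Q_{p}$ is cyclic and non-trivial. Then $Q_{p'}$ acts trivially on $A$, so by Proposition \ref{prop:change-of-group} we may assume that $Q=Q_{p}$. If $|A|=p$ then $G$ is abelian and Theorem \ref{thm:abelian-sylow} applies. So assume that $A[p] \subseteq pA$. We use two new detectors.

The first is induced from an injective homomorphism $A \rightarrow \QZ$. It detects the elements of order $p$ in $A$, and its representation is the regular representation of $Q$.

For the second, consider the abelian quotient $\overline{G} := (A/pA) \times Q$ of $G$. Apply Lemma \ref{lem:flag} with
\[
H=1, \qquad N=(A/pA) \times Q[p], \qquad W=Q[p], \qquad W'=0,
\]
then induce to $\overline{G}$ and inflate to $G$. Over $\Q_{p}^{c}$ the representation obtained is a sum of distinct linear characters, all non-trivial on $A$. So the sum of the two representations is multiplicity-free.

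Let $z=(a,q)$ have order $p$, with $q \neq 1$. Then $q \in Q[p]$, and $q$ acts on $A$ as multiplication by an integer $s \equiv 1 \bmod p$. We have $(1+s+\cdots+s^{p-1})a=0$. As $p$ is odd, $1+s+\cdots+s^{p-1} \equiv p \bmod p^{2}$, and so $a \in A[p] \subseteq pA$. Thus the image of $z$ in $\overline{G}$ is a non-trivial element of $W$, and the second detector detects $z$.
\end{proof}

\begin{example}\label{ex:triangular}
Let $q$ be a power of $p$, let $U_{n}$ be the group of upper unitriangular matrices in $\GL_{n}(\F_{q})$, and let $D$ be any group of diagonal matrices in $\GL_{n}(\F_{q})$. Then Conjecture \ref{conj:main} holds for $U_{n} \rtimes D$. Indeed, $U_{2} \rtimes D$ is split metabelian, and for $3 \leq m \leq n$ we have
\[
U_{m} \rtimes D \simeq \F_{q}^{m-1} \rtimes (U_{m-1} \rtimes D).
\]
If $q=p$, then the module $\F_{q}^{m-1}$ satisfies the second condition of Theorem \ref{thm:criteria}. If $q>p$, then it has a filtration with factors $\F_{q}$ as in Remark \ref{rmk:field}. In either case Theorem \ref{thm:extension} gives the inductive step.
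\end{example}

\begin{example}
Let $m=\lfloor n/p \rfloor$. A Sylow $p$-subgroup of the symmetric group of degree $n$ is the wreath product of a group of order $p$ with a Sylow $p$-subgroup of the symmetric group of degree $m$. It is cyclic if $m \leq 1$. By Corollary \ref{cor:wreath} and induction, Conjecture \ref{conj:main} holds for all these groups.
\end{example}

\subsection{Groups of class two}
We now turn to groups for which no splitting is assumed.

\begin{theorem}\label{thm:class-two}
Let $P$ be a finite $p$-group of class two. Write $P/P'$ as a product of non-trivial cyclic groups of orders $q_{1},\ldots,q_{n}$, and suppose that the exponent $r$ of $P'$ divides each $q_{i}$. Then Conjecture \ref{conj:main} holds for $P$.
\end{theorem}

\begin{remark}
The hypothesis is clearly satisfied if $P'$ is elementary abelian. Since commutators in $P$ are bilinear, $r$ always divides the second largest of the $q_{i}$. So the hypothesis is also satisfied if $P/P'$ is homocyclic or if $P$ has two generators.
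\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:class-two}]
Put $Q := P/P'$, and note that $n \geq 2$ and $r>1$. Let $F$ be the free group on $g_{1},\ldots,g_{n}$. Map $F$ onto $P$ by sending $g_{i}$ to a lift of a generator of the $i$th factor of $Q$. Let $R$ be the kernel of $F \rightarrow Q$, and put
\[
\widetilde{P} := F/[R,F]R^{r}, \qquad Z := R/[R,F]R^{r}.
\]
Then $Z$ is central in $\widetilde{P}$, is killed by $r$, and is generated by the elements $a_{i} := g_{i}^{q_{i}}$ and $b_{jk} := [g_{j},g_{k}]$ for $j<k$. Thus $\widetilde{P}$ is a finite $p$-group, and $P$ is its quotient by a subgroup of $Z$. By Propositions \ref{prop:local-global} and \ref{prop:change-of-group}, it suffices to find a $p$-solution for $\widetilde{P}$ on whose torus $Z$ acts trivially.

Define homomorphisms $\widetilde{x}_{i} : \widetilde{P} \rightarrow \QZ$ by $\widetilde{x}_{i}(g_{j}) = \delta_{ij}/(rq_{i})$. The characters $x_{i} := r\widetilde{x}_{i}$ factor through $Q$, and $\widehat{Q} = \bigoplus_{i} \langle x_{i} \rangle$. As $p$ divides $r$, each $x_{i}$ vanishes on every element of order $p$ in $\widetilde{P}$. Hence all such elements lie in $Z$. By the \emph{type} of a character $\sum_{i} l_{i}x_{i}$ we mean the set of $i$ for which $l_{i}x_{i} \neq 0$.

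Let $S$ be the torus of functions $\Z/r\Z \rightarrow \QZ$ whose values sum to zero, and let $t$ be the automorphism of $S$ that shifts the argument by one. The eigenvalues of $t$ on $V(S)$ are the $r$th roots of unity other than $1$, each occurring once. In particular, $t-1$ is surjective on $S$. The fixed points of $t$ are the constant functions with values in $\frac{1}{r}\Z/\Z$, and we let $s$ be a generator of this group. For a non-empty subset $J$ of $\{1,\ldots,n\}$, let $S_{J}$ denote $S$ with $g_{j}$ acting as $t$ for $j \in J$ and trivially for $j \notin J$. Since $r$ divides each $q_{j}$, this is a $Q$-torus. Its $Q$-support consists of the characters
\[
l \sum_{j \in J} \frac{q_{j}}{r} x_{j}, \qquad 0<l<r,
\]
all of which have type $J$. We construct two families of detectors for $\widetilde{P}$.

\emph{First family.} Let $D_{1}$ be the trivial torus $\QZ$ with the cocycle $\widetilde{x}_{1}$. Its only character has empty type. For $2 \leq i \leq n$, the restriction of $\widetilde{x}_{i}$ to the subgroup $\ker x_{i}$ of $\widetilde{P}$ takes values in $\frac{1}{r}\Z/\Z$. We regard it as a cocycle with values in the fixed points of $S_{\{i-1\}}$, and let $D_{i}$ be the induced detector for $\widetilde{P}$. Its representation is the tensor product of $V(S_{\{i-1\}})$ with the regular representation of $Q/\ker x_{i}$. So $Z$ acts trivially, and the $Q$-support consists of the characters $l(q_{i-1}/r)x_{i-1}+l'x_{i}$ with $0<l<r$ and $0 \leq l' < q_{i}$. These have type $\{i-1\}$ or $\{i-1,i\}$. For every $i \geq 1$, Lemma \ref{lem:operations} shows that $D_{i}$ detects each $z \in Z$ of order $p$ with $\widetilde{x}_{i}(z) \neq 0$.

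\emph{Second family.} Choose $w \in S$ with $(t-1)w=s$, and write $\tau_{y}$ for translation by $y \in S$. In the group of affine maps generated by $t$ and $\tau_{w}$, the element $[t,\tau_{w}]=\tau_{s}$ is central of order $r$. Moreover, $t^{r}=1$, and $\tau_{w}^{r} \in \langle \tau_{s} \rangle$ because $(t-1)rw=0$. Thus the quotient of this group by $\langle \tau_{s} \rangle$ is abelian of exponent dividing $r$.

Given an index $i$ and a non-empty set $J$, let $u_{j}$ be $1$ for $j \in J$ and $0$ otherwise. Let $F$ act on $S$ by
\[
g_{j} \longmapsto t^{u_{j}} \tau_{w}^{\delta_{ij}} .
\]
By the previous paragraph, $R$ maps into $\langle \tau_{s} \rangle$, and so the action factors through $\widetilde{P}$. This gives a detector $D_{i,J}$ with torus $S_{J}$. The element $b_{jk}$ acts as translation by $(u_{j}\delta_{ik}-u_{k}\delta_{ij})s$. We use the detectors $D_{i,J}$ for the following pairs $(i,J)$:
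\begin{equation}\label{eq:pairs}
\begin{array}{ll}
(i,\{i,k\}) & \text{for } 1 \leq i \text{ and } i+2 \leq k \leq n,\\
(i,\{i,i+1,i+2\}) & \text{for } 1 \leq i \leq n-2,\\
(n-1,\{n\}). &
\end{array}
\end{equation}

The sets $J$ in \eqref{eq:pairs} are distinct. None of them occurs as a type in the first family, and different members of the first family involve different types. Hence the direct sum of all our detectors is multiplicity-free, and $Z$ acts trivially on its torus.

Finally, suppose that
\[
z = \prod_{i} a_{i}^{m_{i}} \prod_{j<k} b_{jk}^{m_{jk}}, \qquad m_{i}, m_{jk} \in \Z/r\Z,
\]
has order $p$ and is not detected. Since $\widetilde{x}_{i}(z)=m_{i}/r$, the first family shows that every $m_{i}$ is zero. For each pair in \eqref{eq:pairs} we have $i \leq \min J$, so $z$ acts in $D_{i,J}$ as translation by $-\sum_{k \in J, \, k>i} m_{ik}s$. Therefore
\[
m_{ik}=0 \quad (k \geq i+2), \qquad m_{i,i+1}+m_{i,i+2}=0 \quad (i \leq n-2), \qquad m_{n-1,n}=0.
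\]
It follows that every $m_{jk}$ is zero. Thus $z=1$, which is a contradiction.
\end{proof}

\begin{remark}
By Propositions \ref{prop:local-global} and \ref{prop:change-of-group}, the results of this section can be combined prime by prime. Namely, Conjecture \ref{conj:main} holds for $G$ whenever it holds for $G/O_{p'}(G)$ for every $p$. For example, it holds for each nilpotent group whose Sylow subgroups are covered by the results above.
\end{remark}

\subsection{Finite outer automorphism groups}

\begin{corollary}\label{cor:finite-out}
Let $P$ be a finite group of exponent $3$ or $4$ that is either of class at most two or split metabelian. Then $P$ is the holonomy group of a Bieberbach group $\Gamma$ such that $\Out(\Gamma)$ is finite.
\end{corollary}

\begin{proof}
If $P$ has class two, then $P'$ is elementary abelian. This is clear for exponent $3$, and for exponent $4$ it follows from the identity $(xy)^{4}=x^{4}y^{4}[y,x]^{6}$. So in all cases Theorems \ref{thm:metabelian} and \ref{thm:class-two} provide a Bieberbach group $\Gamma$ with holonomy group $P$ and multiplicity-free rational holonomy representation.

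Let $V$ be a simple $\Q[P]$-module, and let $k$ be the character field of one of its complex constituents. By a theorem of Roquette on groups of prime power order \cite{Ro}, the endomorphism algebra of $V$ is either $k$ or, when $P$ is a $2$-group and $k$ is real, possibly the algebra of Hamilton quaternions over $k$. Here $k$ is $\Q$, $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$. In each case the endomorphism algebra remains a division algebra after tensoring with $\R$, so $\R \otimes V$ is simple. The criterion of \cite{Sz96} quoted in the introduction now shows that $\Out(\Gamma)$ is finite.
\end{proof}

\begin{remark}
Corollary \ref{cor:finite-out} applies to every non-abelian $2$-group whose Frattini subgroup is central and elementary abelian. By the estimates of Higman \cite{Hi} and Sims \cite{Si}, both the number of such groups of order $2^{m}$ and the number of all groups of order $2^{m}$ are $2^{(2/27+o(1))m^{3}}$.
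\end{remark}

\subsection{Remarks on the general case}
Our arguments do not prove Conjecture \ref{conj:main} even for all $p$-groups or for all metabelian groups. There are three places at which they stop.

First, not every module is self-detecting. If $A$ is cyclic and non-zero and $L$ is a lattice with $L^{A}=0$, then $H^{2}(A,L)=0$. So a cyclic normal subgroup can only be detected with the help of representations of the quotient. In Theorem \ref{thm:metabelian} we were able to free suitable representations because the quotient is abelian.

Second, the support formula \eqref{eq:induced-support} depends on the existence of a complement. For a non-split extension there need not be a subgroup that plays the role of $B \rtimes H$.

Third, in the proof of Theorem \ref{thm:class-two} the tori $S_{J}$ are defined, and have characters of a single type, because $r$ divides every $q_{i}$. Without this hypothesis the corresponding supports can overlap.

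We know of no group for which the conjecture fails.

\end{document}
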